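# The variational principle for the entropy of Markov operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2005 Downarowicz and Frej defined the topological entropy of a Markov operator on $C(X)$ and proved that it dominates the operator entropy of every invariant measure. They left open whether it equals the supremum of these entropies. We show that the two quantities always vanish together, and that no other relation holds between them in general. Every pair of values $0<a<b\le\infty$ occurs, even for a uniquely ergodic operator whose transition probabilities all have full support. We then prove a variational principle valid for every Markov operator: the supremum of the measure entropies is the growth rate of the number of binary words needed to express all orbit segments as convex combinations.

## 1. Introduction

### 1.1. The problem

Let $X$ be a compact Hausdorff space. A *Markov operator* is a positive linear map $T:C(X)\to C(X)$ with $T1=1$. Its transition probabilities are the measures $T^*\delta_x$. Let $\mathcal M_T$ be the nonempty compact convex set of Radon probability measures with $T^*\mu=\mu$. For $\mu\in\mathcal M_T$, the operator $T$ extends to a doubly stochastic operator on $L^1(\mu)$.

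A *family* is a map $F=(f_1,\dots,f_d):X\to[0,1]^d$. We apply $T$ coordinatewise and put
$$F^n=(F,TF,\dots,T^{n-1}F):X\to[0,1]^{dn}.$$
Downarowicz and Frej [5] define two entropies; see also [4, Chapters 11 and 12].

*Measure entropy.* Let $x$ have law $\mu$, and let $U$ be an independent uniform point of $[0,1]$. Let $H_\mu(F)$ be the Shannon entropy of the random word $(\mathbf 1[U\le f_i(x)])_{i\le d}$. Put
$$h_\mu(T,F)=\lim_n\tfrac1nH_\mu(F^n),\qquad h_\mu(T)=\sup_{F\text{ measurable}}h_\mu(T,F).$$

*Topological entropy.* Call a subset of $\mathbb R^d$ *$\varepsilon$-separated* if its points are at mutual distance greater than $\varepsilon$ in the maximum norm. Let $s(F,\varepsilon)$ be the largest size of an $\varepsilon$-separated subset of $F(X)$. Put
$$h_{\rm top}(T,F,\varepsilon)=\limsup_n\tfrac1n\log s(F^n,\varepsilon).$$
Let $h_{\rm top}(T,F)$ be its supremum over $\varepsilon>0$, and let $h_{\rm top}(T)$ be the supremum of $h_{\rm top}(T,F)$ over continuous $F$. This is one of three equivalent definitions in [5].

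For the Koopman operator of a continuous map these are the classical entropies.

The measure entropy is well understood. It is characterized axiomatically in [5]. Austin [1], completing work of Makarov, identified it with the Kolmogorov–Sinai entropy of the backward tail boundary of the stationary Markov chain. Frej and Huczek [7] extended to it the zero-entropy theorems of Rokhlin, Kushnirenko and Halmos–von Neumann.

The best known general relation between the two entropies is the inequality of [5]:
$$\sup_{\mu\in\mathcal M_T}h_\mu(T)\le h_{\rm top}(T).\tag{1}$$
The *variational principle problem* asks whether equality holds. It was left open in [5] and [4], and Carrand [3, §8] records it as still open in 2026. To our knowledge, it was not even known whether positive topological entropy forces an invariant measure of positive entropy.

### 1.2. Results

Equality in (1) can fail for a simple reason.

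**Example.** Let $\sigma$ be the shift on $\Omega=\{0,1\}^{\mathbb N}$, where $\mathbb N=\{0,1,\dots\}$. On $X=\Omega\times\Omega$ put
$$Tf(y,z)=\tfrac13f(\sigma y,\sigma y)+\tfrac23f(\sigma z,\sigma z).$$
Invariant measures live on the diagonal, where $T$ is the Koopman operator of the shift. So $\sup_\mu h_\mu(T)=\log2$. For $f(y,z)=y_0$ and $n\ge1$ we have $T^nf=(y_n+2z_n)/3$, so $h_{\rm top}(T)\ge\log4$.

Invariant measures cannot distinguish this operator from the full 2-shift. A general variational principle must therefore change the topological side. The example suggests how: $h_{\rm top}$ counts a mixture of orbits as a new orbit, whereas mixtures should be free.

**Definition.** For a continuous family $F:X\to[0,1]^d$ let
$$N(F)=\min\{|W|:\ W\subset\{0,1\}^d,\ F(X)\subset\operatorname{conv}W\}.$$
The *convex entropy* of $T$ is
$$h_{\rm cvx}(T,F)=\lim_n\tfrac1n\log N(F^n),\qquad h_{\rm cvx}(T)=\sup_{F\text{ continuous}}h_{\rm cvx}(T,F).$$

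If $T$ is a Koopman operator and $F$ consists of the indicators of a clopen partition, then $N(F^n)$ is the usual number of $n$-names.

There is a matching quantity for measures. A *rounding* of $F$ is a measurable assignment $x\mapsto q_x$ of a probability vector on $\{0,1\}^d$ with mean $F(x)$. Put
$$H^{\rm cvx}_\mu(F)=\inf_{\text{roundings }q}H\Big(\int q_x\,d\mu(x)\Big),\qquad h^{\rm cvx}_\mu(T,F)=\lim_n\tfrac1nH^{\rm cvx}_\mu(F^n).$$
For continuous $F$ both new limits exist by subadditivity, as shown below.

**Theorem A (variational principle).** *For every Markov operator $T$,*
$$h_{\rm cvx}(T)=\sup_{\mu\in\mathcal M_T}h_\mu(T).$$
*More precisely:*

1. *For every continuous family $F$, we have $h_{\rm cvx}(T,F)=\max_{\mu\in\mathcal M_T}h^{\rm cvx}_\mu(T,F)$. The maximum is attained at an ergodic measure, that is, at an extreme point of $\mathcal M_T$.*
2. *For every $\mu\in\mathcal M_T$, we have $\sup_{F\text{ continuous}}h^{\rm cvx}_\mu(T,F)=h_\mu(T)$.*

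This implies the original variational principle at entropy zero.

**Theorem B.** *$h_{\rm top}(T)=0$ if and only if $h_\mu(T)=0$ for every $\mu\in\mathcal M_T$. In fact, for each continuous family $F$, we have $h_{\rm top}(T,F)=0$ if and only if $h_\mu(T,F)=0$ for every $\mu\in\mathcal M_T$.*

The Example uses transient points, so one might hope for equality in (1) under irreducibility or unique ergodicity. This is false.

**Theorem C.** *Let $0<a<b\le\infty$. There is a Markov operator $T$ on a compact metrizable space such that every transition probability has full support, $T$ has exactly one invariant measure $\mu$, and*
$$h_\mu(T)=a,\qquad h_{\rm top}(T)=b.$$

Koopman operators realize every pair of equal values. So (1) and Theorems B and C determine exactly how the two entropies of [5] are related.

**Corollary.** *As $T$ ranges over all Markov operators, the pair $(\sup_\mu h_\mu(T),\,h_{\rm top}(T))$ ranges exactly over*
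$$\{(0,0)\}\cup\{(a,b):0<a\le b\le\infty\}.$$

We also locate the obstruction to equality. The variance of $T^mf$ under $T^{*k}\delta_x$ is the value at $x$ of
$$V_{m,k}f=T^k\big((T^mf)^2\big)-(T^{m+k}f)^2.$$
For $\mu\in\mathcal M_T$ the norms $\|T^mf\|_{L^2(\mu)}$ are nonincreasing. Hence
$$\sup_k\int V_{m,k}f\,d\mu=\sup_k\big(\|T^mf\|_2^2-\|T^{m+k}f\|_2^2\big)\longrightarrow0\quad(m\to\infty).\tag{2}$$
Equality in (1) can fail only when this convergence is not uniform in $x$.

**Theorem D.** *If $\lim_m\sup_k\|V_{m,k}f\|_\infty=0$ for every $f\in C(X)$, then $h_{\rm top}(T)=\sup_\mu h_\mu(T)$. The hypothesis holds for Koopman operators. It also holds for $Tf(x)=\int f(Ax+y)\,d\kappa(y)$, where $A$ is a continuous endomorphism of a compact abelian group and $\kappa$ is any probability measure on it.*

Finally, Section 8 shows that Carrand's topological entropy, defined by partitions of unity, equals $h_{\rm top}$. This answers [3, Question 8.2].

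**Sources of ideas.** The quantity $H_\mu^{\rm cvx}$ is a variant of the entropy of Maličký and Riečan [10], which Frej [6] identified with operator entropy. Theorem A(2) is the corresponding statement for our variant. Its proof uses a form of the asymptotic lattice stability of [5]. The new content of Theorem A is the invariant $h_{\rm cvx}$ and part (1). For maps and open covers, local variational principles are due to Blanchard–Glasner–Host [2] and Romagnoli [12]. Lemma 5 is a Shapley–Folkman argument [13], and Section 5 uses Maurey's sampling method [11].

## 2. Elementary estimates

Write $H_2$ for the binary entropy function. For $v\in\mathbb R^D$ write $|v|_1=\frac1D\sum_i|v_i|$.

Products of sets of words give $N((F,G))\le N(F)N(G)$. Since $TF(x)=\int F\,d(T^*\delta_x)$, we have $N(TF)\le N(F)$. Thus $\log N(F^n)$ is subadditive.

Dropping finitely many time steps does not affect growth rates, because
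$$
\begin{aligned}
H_\mu(F^{m+n})&\le dm\log2+H_\mu((T^mF)^n),\\
s(F^{m+n},\varepsilon)&\le\lceil1/\varepsilon\rceil^{dm}\,s((T^mF)^n,\varepsilon),\\
N(F^{m+n})&\le2^{dm}N((T^mF)^n).
\end{aligned}\tag{3}
$$

**Lemma 1.** *Let $G=(g_i):X\to[0,1]^D$ be measurable, and let $x$ have law $\mu$. Let $\zeta$ be a finitely valued random vector in $[0,1]^D$ with $\mathbb E|\zeta_i-g_i(x)|\le\eta\le\frac12$ for all $i$. Then*
$$H_\mu(G)\le H(\zeta)+\log(D+1)+DH_2(\eta).$$

*Proof.* Take $U$ uniform and independent of $(x,\zeta)$. Put $C_i=\mathbf 1[U\le g_i(x)]$ and $C_i'=\mathbf 1[U\le\zeta_i]$. Given $\zeta$, the word $C'$ takes at most $D+1$ values. Also $\mathbb P(C_i\ne C_i')\le\eta$, so $H(C\mid C')\le DH_2(\eta)$. ∎

Apply the lemma to $G=F^n$, with $\zeta$ a point nearest to $F^n(x)$ in a maximal $\varepsilon$-separated subset of $F^n(X)$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives the second inequality in
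$$h^{\rm cvx}_\mu(T,F)\le h_\mu(T,F)\le h_{\rm top}(T,F).\tag{4}$$
The first holds because thresholding at $U$ is a rounding.

**Lemma 2.** *There is a nondecreasing function $\psi$, with $\psi(\tau)\to0$ as $\tau\to0$, such that every $\varepsilon$-separated subset of a closed $|\cdot|_1$-ball of radius $\eta$ in $\mathbb R^D$ has at most $e^{D\psi(\eta/\varepsilon)}$ points.*

*Proof.* Let $c$ be the centre. Send $v$ to a nearest integer vector $z$ to $(v-c)/\varepsilon$. This map is injective on a separated set. Since $|z_i|\le2|v_i-c_i|/\varepsilon$, we have $\sum_i|z_i|\le2D\eta/\varepsilon$. For every $\beta>0$, the number of such $z$ is at most
$$e^{2\beta D\eta/\varepsilon}\Big(\sum_{j\in\mathbb Z}e^{-\beta|j|}\Big)^D.$$
Take $\psi(\tau)=\inf_{\beta>0}\big(2\beta\tau+\log\coth(\beta/2)\big)$. ∎

**Lemma 3.** *If $P:C(E)\to C(X)$ and $Q:C(X)\to C(E)$ are positive unital linear maps, then $h_{\rm cvx}(PQ)=h_{\rm cvx}(QP)$.*

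*Proof.* As above, $N(PG)\le N(G)$. Since $(PQ)^{k+1}F=P(QP)^kQF$, estimate (3) gives $h_{\rm cvx}(PQ,F)\le h_{\rm cvx}(QP,QF)$. Take suprema and use symmetry. ∎

## 3. Proof of Theorem A(1)

### 3.1. Costs

A *cost* on $\{0,1\}^D$ is a function $\ell:\{0,1\}^D\to[0,\infty)$ with $\sum_we^{-\ell(w)}\le1$. In particular, at most $e^C$ words have cost at most $C$.

The *convex envelope* of $\ell$ is the function on $[0,1]^D$ given by
$$\check\ell(v)=\min\Big\{\sum_wq(w)\ell(w):\ q\text{ a probability vector with mean }v\Big\}.$$
Its epigraph is a polyhedron, so $\check\ell$ is convex and continuous on the cube. A minimizer $q$ can be chosen as a Borel function of $v$. Indeed, some minimizer has affinely independent support, there are finitely many such supports, and each determines $q$ as an affine function of $v$.

For a continuous family $G:X\to[0,1]^D$ we claim that
$$H^{\rm cvx}_\mu(G)=\inf_\ell\int\check\ell\circ G\,d\mu\le\log N(G).\tag{5}$$

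Given $\ell$, the minimizers for $\check\ell(G(x))$ form a rounding. Its average $p$ satisfies
$$H(p)\le\sum_wp(w)\ell(w)=\int\check\ell\circ G\,d\mu$$
by Gibbs' inequality. Conversely, given a rounding with average $p$, put $\ell=-\log((1-\delta)p+\delta2^{-D})$. Then $\int\check\ell\circ G\,d\mu\le H(p)-\log(1-\delta)$. Letting $\delta\to0$ proves the equality in (5).

For the inequality, define $\ell$ by the same formula with $p$ uniform on a set $W$. Then $\check\ell\le\log|W|-\log(1-\delta)$ on $\operatorname{conv}W$.

We use two operations on costs.

* *Concatenation.* The function $(\ell\oplus\ell')(w,w')=\ell(w)+\ell'(w')$ is a cost. Its envelope at $(v,v')$ is $\check\ell(v)+\check\ell'(v')$.
* *Choice.* If $\ell_1,\dots,\ell_m$ are costs on the same set, so is $\log m+\min_s\ell_s$. Its envelope is at most $\log m+\min_s\check\ell_s$.

Fix a continuous family $F$ with $d$ components. Let $\mathcal L_n$ be the set of costs on $\{0,1\}^{dn}$. For $\ell\in\mathcal L_n$ put $u_\ell=\check\ell\circ F^n\in C(X)$. Jensen's inequality gives
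$$\check\ell\circ(T^kF^n)\le T^ku_\ell,\qquad\text{and hence}\qquad u_{\ell\oplus\ell'}\le u_\ell+T^nu_{\ell'}.\tag{6}$$
By (5) and (6), $H_\mu^{\rm cvx}(F^n)$ is subadditive for $\mu\in\mathcal M_T$, and
$$h^{\rm cvx}_\mu(T,F)=\inf_n\inf_{\ell\in\mathcal L_n}\frac1n\int u_\ell\,d\mu\le h_{\rm cvx}(T,F).\tag{7}$$

### 3.2. From all invariant measures to all points

**Lemma 4.** *Suppose $h_\mu^{\rm cvx}(T,F)<c$ for every $\mu\in\mathcal M_T$. Then there are $M\ge1$ and $L\in\mathcal L_M$ with $\max_Xu_L<cM$.*

*Proof.* We first find one cost that works for all invariant measures. By (7) and compactness, there are costs $\ell_i\in\mathcal L_{n_i}$, $1\le i\le r$, such that each $\mu\in\mathcal M_T$ satisfies $\int u_{\ell_i}d\mu<cn_i$ for some $i$. So the compact convex set
$$\Big\{\Big(\frac1{n_i}\int u_{\ell_i}\,d\mu\Big)_{i\le r}:\mu\in\mathcal M_T\Big\}$$
is disjoint from $[c,\infty)^r$. Strict separation gives a probability vector $(t_i)$ with
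$$\max_{\mu\in\mathcal M_T}\sum_i\frac{t_i}{n_i}\int u_{\ell_i}\,d\mu<c.$$
We may take the $t_i$ rational. Choose $m$ so that all $mt_i/n_i$ are integers, and concatenate $mt_i/n_i$ copies of $\ell_i$ for each $i$. By (6) we obtain $\ell\in\mathcal L_m$ and $c'<c$ such that
$$\int u_\ell\,d\mu<c'm\quad\text{for all }\mu\in\mathcal M_T.$$

It follows that, for all large $K$,
$$\frac1{Km}\sum_{t<Km}T^tu_\ell\le c'm\quad\text{on }X.\tag{8}$$
Indeed, suppose (8) failed at points $x_K$ for infinitely many $K$. A weak\* cluster point of the measures $\frac1{Km}\sum_{t<Km}T^{*t}\delta_{x_K}$ would be invariant, and its integral of $u_\ell$ would be at least $c'm$.

Put $M=(K+1)m$. Let $\ell_0\in\mathcal L_1$ be the constant cost $d\log2$. For $0\le s<m$, let $\ell^{(s)}\in\mathcal L_M$ be the concatenation of $s$ copies of $\ell_0$, then $K$ copies of $\ell$, then $m-s$ copies of $\ell_0$. By (6),
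$$u_{\ell^{(s)}}\le dm\log2+\sum_{j<K}T^{s+jm}u_\ell.$$
By (8), the average of the right side over $s$ is at most $dm\log2+Kmc'$. So the cost $L=\log m+\min_s\ell^{(s)}$ satisfies
$$u_L\le\log m+dm\log2+Kmc'.$$
This is less than $cM$ when $K$ is large. ∎

### 3.3. From expected cost to the cost of every word

**Lemma 5.** *Let $L$ be a cost on $\{0,1\}^D$, and let $v_1,\dots,v_k\in[0,1]^D$. Then $(v_1,\dots,v_k)$ is a convex combination of words $(w_1,\dots,w_k)$, each of which satisfies*
$$\sum_jL(w_j)\le\sum_j\check L(v_j)+\max L.$$

*Proof.* Put $\Gamma=\sum_j\check L(v_j)$. Consider the polytope of $k$-tuples $(q_1,\dots,q_k)$ of probability vectors on $\{0,1\}^D$ with
$$\sum_j\sum_wq_j(w)L(w)=\Gamma.$$
One of its points has means $(v_1,\dots,v_k)$. It therefore suffices to show that the tuple of means of each extreme point is a convex combination of words of total cost at most $\Gamma+\max L$.

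At an extreme point, at most one $q_j$ is not a point mass. Otherwise we could move mass within the supports of two different $q_j$. This gives a two-dimensional space of perturbations that are admissible with either sign when small. One nonzero such perturbation preserves the displayed equation, contradicting extremality.

So there is $j_0$ with $q_j=\delta_{w_j}$ for all $j\ne j_0$. Since $L\ge0$, we have $\sum_{j\ne j_0}L(w_j)\le\Gamma$. The tuple of means is a convex combination of the words obtained by filling slot $j_0$, and this adds at most $\max L$ to the cost. ∎

### 3.4. Conclusion

Suppose $h^{\rm cvx}_\mu(T,F)<c$ for all $\mu\in\mathcal M_T$. Take $M$ and $L$ from Lemma 4, and put $C=\max u_L<cM$.

The vector $F^{kM}(x)$ consists of the $k$ blocks $T^{jM}F^M(x)$, $0\le j<k$. By (6), $\check L\le C$ on each block. By Lemma 5, $F^{kM}(X)$ lies in the convex hull of the words whose cost under $L\oplus\dots\oplus L$ is at most $kC+\max L$. Therefore
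$$N(F^{kM})\le e^{kC+\max L},\qquad\text{so}\qquad h_{\rm cvx}(T,F)\le C/M<c.$$
This is impossible for $c=h_{\rm cvx}(T,F)$. Hence some $\mu$ gives equality in (7).

By (7), the function $\mu\mapsto h_\mu^{\rm cvx}(T,F)$ is upper semicontinuous. It is also convex, since choice between two costs gives
$$H^{\rm cvx}_{t\mu+(1-t)\nu}(F^n)\le tH^{\rm cvx}_\mu(F^n)+(1-t)H^{\rm cvx}_\nu(F^n)+\log2.$$
By Bauer's maximum principle, it attains its maximum at an extreme point of $\mathcal M_T$. ∎

## 4. Proof of Theorem A(2)

We construct a family $G$ such that every rounding of $G^n$ approximately determines $(T^mF)^n$.

For $r\ge1$ and $1\le l\le r$, put $\theta_l(t)=\min(1,\max(0,rt-l+1))$. These functions are nondecreasing, and $\frac1r\sum_l\theta_l(t)=t$ on $[0,1]$. For each $t$, at most one of the numbers $\theta_l(t)$ lies strictly between $0$ and $1$.

Given a continuous family $F=(f_i)_{i\le d}$ and an integer $m$, define the continuous family
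$$G=(\theta_l\circ T^mf_i)_{i\le d,\ l\le r}.\tag{9}$$
For a word $w=(w_{k,i,l})\in\{0,1\}^{ndr}$, where $0\le k<n$, define $\hat w\in[0,1]^{nd}$ by $\hat w_{k,i}=\frac1r\sum_lw_{k,i,l}$.

**Lemma 6.** *If $B$ is any random word with mean $G^n(x)$, then*
$$\mathbb E\,\big|\hat B_{k,i}-T^{m+k}f_i(x)\big|\le\sqrt{V_{m,k}f_i(x)}+\frac1{2r}.$$

*Proof.* Let $\xi$ be the function $T^mf_i$, regarded as a random variable under $T^{*k}\delta_x$. It has mean $t=T^{m+k}f_i(x)$ and variance $V_{m,k}f_i(x)$. Put $b_l=\mathbb EB_{k,i,l}=\mathbb E\theta_l(\xi)$ and $c_l=\theta_l(t)$. Then
$$\mathbb E|B_{k,i,l}-c_l|=b_l(1-c_l)+(1-b_l)c_l\le|b_l-c_l|+2c_l(1-c_l).$$
Average over $l$. The last terms contribute at most $1/(2r)$. By monotonicity of the $\theta_l$,
$$\frac1r\sum_l|b_l-c_l|\le\mathbb E\,\frac1r\sum_l|\theta_l(\xi)-\theta_l(t)|=\mathbb E|\xi-t|\le\sqrt{V_{m,k}f_i(x)}.$$
Since $t=\frac1r\sum_lc_l$, the claim follows. ∎

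Fix $\mu\in\mathcal M_T$, a measurable family $F'=(f_i')_{i\le d}$, and $0<\eta\le\frac16$. Choose a continuous family $F$ with $\|f_i-f_i'\|_{L^1(\mu)}\le\eta$ for all $i$. By (2), choose $m$ with $\int V_{m,k}f_i\,d\mu\le\eta^2$ for all $k$ and $i$. Take $r\ge1/\eta$ and define $G$ by (9).

Let $q$ be any rounding of $G^n$. Draw $x$ from $\mu$ and then $B$ from $q_x$. Lemma 6, the Cauchy–Schwarz inequality and the $L^1$-contractivity of $T$ give
$$\mathbb E\,|\hat B_{k,i}-T^{m+k}f_i'(x)|\le3\eta.$$
By Lemma 1,
$$H_\mu((T^mF')^n)\le H(B)+\log(dn+1)+dnH_2(3\eta).$$
Take the infimum over $q$, divide by $n$, and use (3). This gives
$$h_\mu(T,F')\le h^{\rm cvx}_\mu(T,G)+dH_2(3\eta).$$
Letting $\eta\to0$ and then varying $F'$, we get $h_\mu(T)\le\sup_{G\text{ continuous}}h^{\rm cvx}_\mu(T,G)$. The reverse inequality follows from (4).

This proves part (2). Taking the supremum over $F$ in part (1) completes the proof of Theorem A. ∎

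## 5. Proof of Theorem B

We claim that for every continuous $F$ with $d$ components, every $\varepsilon>0$ and every integer $k\ge1$,
$$h_{\rm top}(T,F,\varepsilon)\le k\,h_{\rm cvx}(T,F)+d\,\psi\Big(\frac1{2\varepsilon\sqrt k}\Big).\tag{10}$$

Let $F^n(X)\subset\operatorname{conv}W$ with $|W|=N(F^n)$. Given $v\in\operatorname{conv}W$, take $k$ independent random words of $W$, each with mean $v$. Every coordinate of their average has variance at most $1/(4k)$. So the expected $|\cdot|_1$-distance from the average to $v$ is at most $1/(2\sqrt k)$.

Thus $\operatorname{conv}W$ is covered by $|W|^k$ balls of that radius, and Lemma 2 gives (10).

Suppose $h_\mu(T,F)=0$ for every $\mu\in\mathcal M_T$. By (4) and Theorem A(1), $h_{\rm cvx}(T,F)=0$. Letting $k\to\infty$ in (10) gives $h_{\rm top}(T,F)=0$. The converse is (4). The global statement follows from this and (1). ∎

**Remark.** The proof bounds separated subsets of all of $\operatorname{conv}W$, which contains $\int F^nd\nu$ for every probability measure $\nu$. So if all invariant measures have entropy zero, the map $T^*$ on probability measures has classical topological entropy zero. For Koopman operators this recovers a theorem of Glasner and Weiss [8].

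## 6. Proof of Theorem C

A state will be an array with several rows. At each step the chain selects one row, shifts it and copies it into all rows, as in the Example. It then rewrites an initial segment of random length. The rewriting gives full support. Its expected length is finite, which keeps the entropies unchanged. Shifts perturbed by summable noise are a classical source of examples; see [1].

### 6.1. The space

Grillenberger [9] constructed strictly ergodic subshifts on finite alphabets with any prescribed finite entropy. Fix a uniquely ergodic one-sided subshift $Y\subset\Sigma^{\mathbb N}$ of topological entropy $a$, with $\Sigma$ finite.

If $b<\infty$, let $I=\{1,\dots,k\}$ with $ka>b$. If $b=\infty$, let $I=\{1,2,\dots\}$. Regard a point of $Y^I$ as an array with rows indexed by $I$, or equivalently as a sequence of columns in $\Sigma^I$.

For a set $Z$ of sequences, let $Z[n]$ be its set of prefixes of length $n$. Put $\operatorname{gr}Z=\limsup_n\frac1n\log|Z[n]|$.

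If $b=\infty$, put $Z=Y^I$. Otherwise take $Z$ from the following lemma.

**Lemma 7.** *If $b<\infty$, there is a closed set $Z\subset Y^I$ that contains the diagonal $\{(y,\dots,y):y\in Y\}$ and has $\operatorname{gr}Z=b$.*

*Proof.* The growth rate of a finite union is the largest of the growth rates. So some $z^*\in Y^I$ has the property that, for every $m$, its cylinder neighbourhood $C_m\subset Y^I$ of length $m$ has growth rate $ka>b$.

Let $n_m$ be the least $n>m$ with $|C_m[n]|\ge e^{bn}$. Choose a finite set $Z_m\subset C_m$ with exactly one point for each prefix in $C_m[n_m]$. Minimality of $n_m$ gives $|Z_m[n]|\le|\Sigma|^ke^{bn}$ for all $n$.

The set $Z'=\{z^*\}\cup\bigcup_{m\ge1}Z_m$ is closed. It satisfies
$$|Z'[n]|\le1+n|\Sigma|^ke^{bn},\qquad |Z'[n_m]|\ge e^{bn_m}.$$
Thus $\operatorname{gr}Z'=b$. Add the diagonal, whose growth rate is $a<b$. ∎

We now allow positions of a sequence to be *marked*. Let $\widehat Z\subset(\Sigma^I\times\{0,1\})^{\mathbb N}$ consist of the marked sequences with the following two properties.

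* (i) Any two marked positions $s<t$ satisfy $t\ge2s$.
* (ii) If $s$ is $0$ or is marked, and no position in $(s,t]$ is marked, then columns $s,\dots,t$ form a prefix of a point of $Z$.

Define $\widehat Y\subset(\Sigma\times\{0,1\})^{\mathbb N}$ in the same way. Both sets are compact. Put
$$X=\widehat Z,\qquad E=\widehat Y.$$
We identify $Z$ and $Y$ with the sets of unmarked points. Let $\pi_i:X\to E$ extract row $i$ together with the marks. Let $\Delta:E\to X$ copy a sequence into all rows, keeping the marks.

By (i), at most $2+\log_2n$ of the first $n$ positions are marked. This has two consequences.

First, there are only $e^{O(\log^2n)}$ patterns of marks in $[0,n)$, and each cuts $[0,n)$ into $O(\log n)$ blocks. If $b<\infty$ and $\delta>0$, a block of length $l$ can be filled in at most $C_\delta e^{(b+\delta)l}$ ways. So $\operatorname{gr}X=b$ when $b<\infty$. The same count gives $\operatorname{gr}E=a$.

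Second, $E$ is invariant under the shift $\sigma$, and every $\sigma$-invariant measure on $E$ is carried by $Y$. So $(E,\sigma)$ has a unique invariant measure $\nu$.

**Lemma 8.** *For every $m\ge1$ and $u\in X[m]$ there is a continuous map $R_u:E\to X$ such that $R_ue$ begins with $u$ and agrees with $\Delta e$ at all positions $\ge4m$.*

*Proof.* Extend $u$ to $u'\in X[4m]$ without new marks, by continuing its last block along a point of $Z$.

By (i), a point $e\in E$ has at most one marked position in $[2m,4m)$. Let $n$ be that position if it exists, and let $n=2m$ otherwise. Let $R_ue$ agree with $u'$ on $[0,n)$ and with $\Delta e$ on $[n,\infty)$, except that position $n$ is always marked.

The marks of $u'$ lie below $m$, and $n\ge2m$. Any mark of $e$ after $n$ is at least $2n$. This proves (i). Property (ii) holds because $Y$ is shift-invariant and $Z$ contains the diagonal. Since $n$ is a locally constant function of $e$, the map is continuous. ∎

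### 6.2. The operator

Choose prefixes $u_1,u_2,\dots$ that include a dense subset of $X[m]$ for every $m\ge1$. For $j\ge1$ put $R_j=R_{u_j}$, and let $r_j$ be four times the length of $u_j$. Put $R_0=\Delta$ and $r_0=0$.

Choose a strictly positive probability vector $(p_j)_{j\ge0}$ with $\sum_jp_jr_j<1$. Let $(\lambda_i)_{i\in I}$ be the probability vector proportional to $3^{-i}$. Define $P:C(E)\to C(X)$ and $Q:C(X)\to C(E)$ by
$$Pg=\sum_i\lambda_i\,g\circ\pi_i,\qquad Qf=\sum_jp_j\,f\circ R_j\circ\sigma.$$
Put $T=PQ$. For every $e$, the set $\{R_je:j\ge1\}$ is dense in $X$. So every transition probability of $T$ has full support.

Let $i_s$ and $j_s$, $s\in\mathbb Z$, be independent random indices with laws $\lambda$ and $p$ respectively. Define
$$\xi_0=x,\qquad\xi_s=R_{j_s}\sigma\pi_{i_s}\xi_{s-1}\quad(s\ge1).$$
Then $T^tf(x)=\mathbb Ef(\xi_t)$. Induction on $t\ge1$, using Lemma 8, gives the following fact.

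> (†) If $s+r_{j_s}\le t+c$ for all $1\le s\le t$, then column $c$ of $\xi_t$ equals column $t+c$ of $\Delta\pi_{i_1}x$, including its mark.

We derive two estimates from it. Write $x_i(c)\in\Sigma$ for the letter in row $i$ and column $c$. For $\alpha\in\Sigma$ put $f_{c,\alpha}(x)=\mathbf 1[x_1(c)=\alpha]$. The hypothesis of (†) fails with probability at most
$$\eta_c=\sum_{l\ge c}\mathbb P(r_{j_0}>l),$$
and $\eta_c\to0$ as $c\to\infty$. Therefore
$$\Big|T^tf_{c,\alpha}(x)-\sum_i\lambda_i\mathbf 1[x_i(t+c)=\alpha]\Big|\le\eta_c\qquad(t\ge1).\tag{11}$$

**Lemma 9.** *There are numbers $\gamma_M\to0$ such that, for every continuous $f:X\to[0,1]$ and all $t>M$,*
$$\|T^tf-P(g\circ\sigma^{t-M})\|_\infty\le\gamma_M,\qquad\text{where }g=(T^Mf)\circ\Delta.$$

*Proof.* Call $q\in\mathbb Z$ a *cut* if $s+r_{j_s}\le q$ for all $s<q$. A given integer is a cut with probability at least $1-\sum_jp_jr_j>0$. Let $\gamma_M$ be the probability that $M$ given consecutive integers contain no cut. Ergodicity of the sequence $(j_s)$ gives $\gamma_M\to0$.

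Run a second chain $\xi'$ from $x$ with the same indices, except that $j_s$ is replaced by $0$ for $s\le t-M$. Then $\xi'_{t-M}=\Delta\sigma^{t-M}\pi_{i_1}x$, so
$$\mathbb Ef(\xi_t')=P(g\circ\sigma^{t-M})(x).$$

Suppose $q\in(t-M,t]$ is a cut. It is also a cut for the modified indices. Applying (†) at time $q-1$ to all columns $c\ge1$ gives
$$\sigma\pi_{i_q}\xi_{q-1}=\sigma^q\pi_{i_1}x=\sigma\pi_{i_q}\xi'_{q-1}.$$
The chains use the same indices from step $q$ on, so $\xi_t=\xi_t'$. Hence $\mathbb P(\xi_t\ne\xi_t')\le\gamma_M$. ∎

### 6.3. Verification

**Unique ergodicity.** Take $f$ and $g$ as in Lemma 9. The Cesàro averages of $g\circ\sigma^t$ converge uniformly to $\int g\,d\nu$. So every $\mu\in\mathcal M_T$ satisfies $|\int f\,d\mu-\int g\,d\nu|\le\gamma_M$. Two invariant measures therefore differ on $f$ by at most $2\gamma_M$, for every $M$. Thus $\mathcal M_T$ consists of a single measure $\mu$.

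**$h_{\rm top}(T)\le b$.** Assume $b<\infty$, and fix $F$ and $\varepsilon$. Choose $M$ with $\gamma_M<\varepsilon/3$. Choose $c$ so that, for each component $f$ of $F$, the functions $f,Tf,\dots,T^Mf$ oscillate by less than $\varepsilon/3$ on cylinders of length $c$. The same then holds for $(T^Mf)\circ\Delta$.

By Lemma 9, points $x,x'$ with the same prefix of length $n+c$ satisfy $\|F^n(x)-F^n(x')\|_\infty\le\varepsilon$. Hence $s(F^n,\varepsilon)\le|X[n+c]|$, and $h_{\rm top}(T)\le\operatorname{gr}X=b$.

**$h_{\rm top}(T)\ge b$.** Let $k=|I|$ if $b<\infty$, and let $k$ be arbitrary otherwise. Choose $c$ with $\eta_c<\lambda_k/8$, and put $F_c=(f_{c,\alpha})_{\alpha\in\Sigma}$.

Suppose $x,x'\in Z$ differ in column $t+c$, where $1\le t<n$, and that the first row in which they differ there is $i\le k$. For $\alpha=x_i(t+c)$, the sums in (11) for $x$ and $x'$ differ by at least
$$\lambda_i-\sum_{l>i}\lambda_l\ge\lambda_i/2\ge\lambda_k/2.$$
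So $\|F_c^n(x)-F_c^n(x')\|_\infty>\lambda_k/4$.

Consequently $s(F_c^n,\lambda_k/4)$ is at least $|\Sigma|^{-k(c+1)}$ times the number of patterns that $Z$ shows in its first $k$ rows and first $n+c$ columns. If $b<\infty$, this gives $h_{\rm top}(T)\ge\operatorname{gr}Z=b$. If $b=\infty$, it gives $h_{\rm top}(T)\ge ka$ for every $k$.

**$h_\mu(T)\le a$.** Consider the Markov operator $S=QP$ on $C(E)$. We have $T^tP=PS^t$ and $(P\phi)\circ\Delta=\phi$. For continuous $\phi:E\to[0,1]$, apply Lemma 9 to $f=P\phi$ and compose with $\Delta$. This gives
$$\|S^t\phi-(S^M\phi)\circ\sigma^{t-M}\|_\infty\le\gamma_M\qquad(t>M).$$
The prefix count used above now yields $h_{\rm top}(S)\le\operatorname{gr}E=a$. By Theorem A, Lemma 3 and (1),
$$h_\mu(T)=h_{\rm cvx}(T)=h_{\rm cvx}(S)\le h_{\rm top}(S)\le a.$$

**$h_\mu(T)\ge a$.** Fix any $c$ and suppose $F_c^n(X)\subset\operatorname{conv}W$. For $y\in Y$ define the binary word
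$$\omega(y)=(\mathbf 1[y(t+c)=\alpha])_{t<n,\ \alpha\in\Sigma}.$$
By (11), $|F_c^n(\Delta y)-\omega(y)|_1\le\eta_c$. The function $v\mapsto|v-\omega(y)|_1$ is affine on the cube, so some $w\in W$ satisfies $|w-\omega(y)|_1\le\eta_c$.

There are at least $|\Sigma|^{-c}|Y[n+c]|$ distinct words $\omega(y)$, and they are $\frac12$-separated. By Lemma 2,
$$|W|\ge|\Sigma|^{-c}\,|Y[n+c]|\,e^{-n|\Sigma|\psi(2\eta_c)}.$$
Hence $h_{\rm cvx}(T)\ge a-|\Sigma|\psi(2\eta_c)$. Let $c\to\infty$ and apply Theorem A. This proves Theorem C. ∎

## 7. Proof of Theorem D

Fix a continuous family $F$ with $d$ components, and fix $\varepsilon,\eta>0$. By hypothesis we can choose $m$ and $r$ so that the bound in Lemma 6 is at most $\eta$ for all $x$, $k$ and $i$. Let $G$ be as in (9), and let $G^n(X)\subset\operatorname{conv}W$ with $|W|=N(G^n)$.

For each $x$, apply Lemma 6 to a random word of $W$ with mean $G^n(x)$. It shows that some $w\in W$ satisfies $|\hat w-(T^mF)^n(x)|_1\le\eta$. By Lemma 2,
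$$s((T^mF)^n,\varepsilon)\le N(G^n)\,e^{dn\psi(\eta/\varepsilon)}.$$
Using (3) and letting $\eta\to0$ gives $h_{\rm top}(T)\le h_{\rm cvx}(T)$. Theorem A and (1) give the asserted equality.

For a Koopman operator, $V_{m,k}f=0$. In the group case, a character $\chi$ satisfies
$$T^m\chi=c_m\,\chi\circ A^m,\qquad c_m=\prod_{j<m}\int\chi\circ A^j\,d\kappa.$$
Therefore
$$V_{m,k}(\operatorname{Re}\chi)+V_{m,k}(\operatorname{Im}\chi)=|c_m|^2-|c_{m+k}|^2.$$
This tends to zero uniformly in $k$, because $|c_m|$ is nonincreasing. Each map $f\mapsto\sqrt{V_{m,k}f(x)}$ is a seminorm bounded by $\|f\|_\infty$. So the hypothesis extends from real and imaginary parts of characters to their closed linear span, which is $C(X)$. ∎

## 8. Entropy defined by partitions of unity

Carrand's definition of topological entropy [3, §2], with $T\varphi$ in place of $\varphi\circ T$, reads
$$\tilde h_{\rm top}(T)=\sup_\Phi\limsup_n\frac1n\log\Lambda_n(\Phi),\qquad\Lambda_n(\Phi)=\sum_{b_0,\dots,b_{n-1}}\sup_x\prod_{k<n}T^k\varphi_{b_k}(x).$$
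Here $\Phi=(\varphi_b)$ ranges over finite continuous partitions of unity. Carrand notes that $\tilde h_{\rm top}\le h_{\rm top}$ and asks whether equality holds [3, Question 8.2].

**Proposition 10.** *$\tilde h_{\rm top}(T)=h_{\rm top}(T)$ for every Markov operator. Hence Theorems B, C and D also hold for $\tilde h_{\rm top}$.*

*Proof.* If $\Phi$ has $d$ elements, approximating $\Phi^n(x)$ by a point of a maximal $\varepsilon$-separated set gives $\Lambda_n(\Phi)\le s(\Phi^n,\varepsilon)(1+d\varepsilon)^n$. So $\tilde h_{\rm top}\le h_{\rm top}$.

For the converse, fix a continuous $F$ with $d$ components, $\varepsilon>0$ and $m\ge1$. For $b\in\{0,1\}^{dm}$, let $\varphi_b(x)$ be the probability of $b$ under the product measure with mean $F^m(x)$. These functions form a continuous partition of unity $\Phi$.

Consider the probability distribution
$$Q_x(\mathbf b)=\prod_{k<n+m}T^k\varphi_{b_k}(x),\qquad\mathbf b=(b_0,\dots,b_{n+m-1}).$$
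Under $Q_x$ the words $b_k$ are independent, and the bit $b_k(j,i)$ has mean $T^{k+j}f_i(x)$. For $m\le t<m+n$ put
$$z_{t,i}(\mathbf b)=\frac1m\sum_{j<m}b_{t-j}(j,i).$$
This is an average of $m$ independent bits with mean $T^tf_i(x)$. Write $v(x)=(T^mF)^n(x)$. Then $|z(\mathbf b)-v(x)|_1$ has expectation at most $1/(2\sqrt m)$, so it is at most $1/\sqrt m$ with $Q_x$-probability at least $\frac12$.

Sum this probability over $s((T^mF)^n,\varepsilon)$ points $x$ whose images $v(x)$ are $\varepsilon$-separated. By Lemma 2, each $\mathbf b$ contributes for at most $e^{dn\psi(1/(\varepsilon\sqrt m))}$ of these points. Hence
$$\tfrac12\,s((T^mF)^n,\varepsilon)\le e^{dn\psi(1/(\varepsilon\sqrt m))}\Lambda_{n+m}(\Phi).$$
By (3), $h_{\rm top}(T,F,\varepsilon)\le\tilde h_{\rm top}(T)+d\psi(1/(\varepsilon\sqrt m))$. Let $m\to\infty$. ∎

## References

1. T. Austin, *Entropy of probability kernels from the backwards tail boundary*, Studia Math. 227 (2015); arXiv:1405.5121.
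2. F. Blanchard, E. Glasner and B. Host, *A variation on the variational principle and applications to entropy pairs*, Ergodic Theory Dynam. Systems 17 (1997), 29–43.
3. J. Carrand, *Entropy structures with continuous partitions of unity*, arXiv:2603.29720 (2026).
4. T. Downarowicz, *Entropy in Dynamical Systems*, New Mathematical Monographs 18, Cambridge University Press, 2011.
5. T. Downarowicz and B. Frej, *Measure-theoretic and topological entropy of operators on function spaces*, Ergodic Theory Dynam. Systems 25 (2005), 455–481.
6. B. Frej, *Maličky–Riečan's entropy as a version of operator entropy*, Fund. Math. 189 (2006), 185–193.
7. B. Frej and D. Huczek, *Doubly stochastic operators with zero entropy*, arXiv:1803.07882 (2018).
8. E. Glasner and B. Weiss, *Quasi-factors of zero-entropy systems*, J. Amer. Math. Soc. 8 (1995), 665–686.
9. C. Grillenberger, *Constructions of strictly ergodic systems I. Given entropy*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 25 (1973), 323–334.
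10. P. Maličký and B. Riečan, *On the entropy of dynamical systems*, in Ergodic Theory and Related Topics II (Georgenthal, 1986), Teubner, 1987.
11. G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle 1980–1981, École Polytechnique.
12. P.-P. Romagnoli, *A local variational principle for the topological entropy*, Ergodic Theory Dynam. Systems 23 (2003), 1601–1610.
13. R. M. Starr, *Quasi-equilibria in markets with non-convex preferences*, Econometrica 37 (1969), 25–38.
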